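\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\pw}[1]{^{\langle #1\rangle}}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\const}{\operatorname{const}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Moment determinacy of powers and products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be an arbitrary real random variable with finite moments. We prove that if $\sign(X)|X|^r$ is determined by its moments, then so is $\sign(X)|X|^s$ for every $0<s<r$. Thus every distribution has a critical exponent. For $X\geqslant0$ we also find how determinacy of $X^n$ is related to that of the product of $n$ independent copies of $X$.
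\end{abstract}

\maketitle

\section{Introduction}

A random variable with finite moments is called \emph{determinate} if no other distribution on $\R$ has the same moments. In 1988 Berg \cite{Berg} showed that the cube of a normal variable $X$ is indeterminate, and that $|X|^r$ is determinate exactly when $r\leqslant4$. Powers of many other distributions have since been examined, see \cite{Ta, PK, St, SLD, LS} and the survey \cite{Lin}. In these examples determinacy is lost at some exponent and never returns. Does every distribution behave in this way? The question underlies all these computations, and to our knowledge it has remained open.

The available results are of two kinds. Those of the first kind apply the tests of Carleman and Krein, or their refinements, to each power separately; see \cite{LS25} for recent ones. They need bounds on the moments or on a density, and they leave many distributions undecided. The second kind is general but arithmetic. If $k$ is an odd integer, the moments of $X^k$ are among those of $X$, so determinacy descends from $X^k$ to $X$. Neither approach tells whether determinacy of $X^5$ forces that of $X^3$.

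A companion question was studied by Lin and Stoyanov \cite{LS}. Let $X\geqslant0$ and let $\Pi_n$ be the product of $n$ independent copies of $X$. They found that $X^n$ and $\Pi_n$ are determinate for the same $n$ when $X$ has a generalized gamma or a half-logistic distribution. How much of this is true in general? Every moment of $X^n$ dominates the corresponding moment of $\Pi_n$, which suggests that determinacy of the power should imply determinacy of the product.

We answer both questions. Determinacy is always monotone in the exponent (theorem \ref{main}). The expected implication for products is false: all powers of $X$ may be determinate while $\Pi_2$ is not. The opposite implication is true, except at the critical exponent, where it can fail (theorem \ref{products}).

Our starting point is Poltoratski's solution of Bernstein's approximation problem \cite{P}, which builds on de Branges' theorem \cite{dB} and on the work of Borichev and Sodin \cite{BS}. Its idea is that non-density of polynomials is always witnessed by a discrete extreme measure, whose masses are given by a logarithmic potential of its support. One can therefore follow a change of variable by watching what it does to the logarithmic kernel.

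On a half-line this takes one elementary inequality. That case is close in spirit to Smith's comparison theorem for Descartes systems \cite{Sm}. On the whole line the inequality fails, because points of opposite signs interact in the wrong direction. The main new step is lemma \ref{kernel}: the kernel $\log|1-\sign(x)|x|^r|$ is nevertheless the potential of a \emph{positive} measure.

\medskip
The material is arranged as follows.
\begin{itemize}
\item[\bf\ref{sDet}:] Determinacy and density of polynomials
\item[\bf\ref{sW}:] Weights and Bakan's theorem
\item[\bf\ref{sChar}:] Extreme measures and their masses
\item[\bf\ref{sPow}:] Results on powers
\item[\bf\ref{sProd}:] Results on products
\item[\bf\ref{sKer}:] The logarithmic kernel under a power map
\item[\bf\ref{sAt}:] From potentials to polynomials
\item[\bf\ref{sProofs}:] Proofs of the theorems
\item[\bf\ref{sGeom}:] Geometric progressions and sharpness
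\item[\bf\ref{sEx}:] An indeterminate product with determinate powers
\item[\bf\ref{sEnd}:] The critical exponent itself
\end{itemize}

\section{Preliminaries}

\subsection{Determinacy}\label{sDet}
Below $\mu$ is a positive measure on $\R$ with finite moments. By a theorem of M.~Riesz, $\mu$ is determinate if and only if polynomials are dense in $L^2((1+x^2)\mu)$, see \cite{Sch}. Density in $L^p(\mu)$ is inherited by every measure $\mu'\leqslant C\mu$. In particular, polynomials are dense in $L^2(\mu)$ when $\mu$ is determinate.

A measure on $[0,\infty)$ is determinate \emph{in the sense of Stieltjes} if no other measure on $[0,\infty)$ has its moments. This holds if and only if it is the image of an even determinate measure under $x\mapsto x^2$. When there is no atom at $0$, the two notions of determinacy agree \cite{Ch}.

For $r>0$ we write
$$x\pw r=\sign(x)|x|^r,$$
and $\mu_r$ denotes the image of $\mu$ under $x\mapsto x\pw r$.

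\subsection{Weights}\label{sW}
As in \cite{P}, a \emph{weight} is a lower semi-continuous function $W:\R\to[1,\infty]$ that grows faster than every polynomial. The space $C_W$ consists of continuous functions $f$ with $f/W\to0$ at $\pm\infty$, and carries the semi-norm $\sup|f|/W$. A measure $\nu$ is \emph{$W$-finite} if $\int W\,d|\nu|<\infty$. By duality, a subspace fails to be dense in $C_W$ exactly when some non-zero $W$-finite measure annihilates it. Hence enlarging the weight preserves density.

\begin{theorem}[Bakan \cite{Ba}]\label{Bakan}
Let $1\leqslant p<\infty$. Polynomials are dense in $L^p(\mu)$ if and only if they are dense in $C_W$ for some weight $W\in L^p(\mu)$.
\end{theorem}

\subsection{Characteristic sequences}\label{sChar}
Let $\Lambda=\{\lambda_n\}$ be an infinite increasing real sequence without finite accumulation points. It has \emph{zero density} if it has $o(R)$ points in $(-R,R)$. It is \emph{balanced} if the symmetric partial sums of $\sum\lambda_n/(1+\lambda_n^2)$ converge. The \emph{characteristic sequence} of such a $\Lambda$ is
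\begin{equation}\label{pn}
p_n=\frac12\Big[\log(1+\lambda_n^2)+\sum_{k\ne n}\log\frac{1+\lambda_k^2}{(\lambda_k-\lambda_n)^2}\Big],
\end{equation}
where the sum is a principal value. Put
$$\nu_\Lambda=\sum(-1)^ne^{p_n}\delta_{\lambda_n}.$$
If all $\lambda_n$ are positive and $\sum1/\lambda_n<\infty$, then \eqref{pn} can be rewritten as
\begin{equation}\label{pos}
e^{p_n}=\const\cdot\lambda_n\prod_{k\ne n}|1-\lambda_n/\lambda_k|^{-1}.
\end{equation}

We use the main theorem of \cite{P} together with the description of extreme measures obtained in its proof.

\begin{theorem}[Poltoratski]\label{P}
I) If polynomials are not dense in $C_W$, then there is a balanced sequence $\Lambda$ of zero density such that $\nu_\Lambda$ is $W$-finite, annihilates polynomials, and satisfies
$$\int\frac{d\nu_\Lambda(t)}{t-z}\ne0\qquad\text{for all }z\in\mathbb C\setminus\Lambda.$$

II) If $\Lambda$ is a balanced sequence of zero density and $\nu_\Lambda$ has finite moments, then $\nu_\Lambda$ annihilates polynomials.
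\end{theorem}

\section{Determinacy of powers and products}

\subsection{Main result}\label{sPow}

\begin{theorem}\label{main}
Let $\mu$ be a positive measure on $\R$ with finite moments and let $0<s<r$. If $\mu_r$ is determinate, then $\mu_s$ is determinate.

More precisely, let $1\leqslant p<\infty$ and suppose that polynomials are dense in $L^p(\mu_r)$. Then

I) they are dense in $L^p((1+|x|)^N\mu_s)$ for every $N\geqslant0$;

II) if $\mu$ is carried by $[0,\infty)$, they are dense in $L^{pr/s}(\mu_s)$.
\end{theorem}

\begin{corollary}\label{critical}
For every real random variable $X$ with finite moments there is $r_0\in[0,\infty]$ such that $X\pw r$ is determinate for $0<r<r_0$ and indeterminate for $r>r_0$. The powers $|X|^r$ have a critical exponent as well, for either notion of determinacy. In particular, if $m>n$ are positive integers of the same parity and $X^m$ is determinate, then $X^n$ is determinate.
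\end{corollary}

\begin{remark}
Parity cannot be ignored: for a normal variable $X^4$ is determinate and $X^3$ is not. Part I) shows that below the critical exponent the index of determinacy, in the sense of Berg and Dur\'an \cite{BD}, is infinite. The exponent $pr/s$ in part II) is the best possible, see section \ref{sGeom}. We do not know whether II) extends to the whole line.
\end{remark}

Theorem \ref{main} will follow from its analogue for uniform approximation.

\begin{theorem}\label{uniform}
Let $W$ be a weight such that polynomials are not dense in $C_W$, and let $r>1$.

I) For every $N\geqslant0$, polynomials in $x\pw r$ are not dense in $C_{(1+|x|)^NW}$.

II) If $W=\infty$ on $(-\infty,0)$, polynomials in $x\pw r$ are not dense in $C_{W^r}$.
\end{theorem}

\subsection{Products}\label{sProd}
Here $X\geqslant0$ has finite moments and $\Pi_n$ is the product of $n$ independent copies of $X$.

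\begin{theorem}\label{products}
I) If $X^r$ is indeterminate for some $0<r<n$, then $\Pi_n$ is indeterminate.

II) There is $X>0$ such that $X^2$ is indeterminate and $\Pi_2$ is determinate.

III) There is $X>0$ such that $X^r$ is determinate for every $r>0$ and $\Pi_n$ is indeterminate for every $n\geqslant2$.
\end{theorem}

The variables in II) and III) have no atom at $0$, so they serve for both notions of determinacy. Part I) is proved in section \ref{sProofs}, and the examples are constructed in section \ref{sExamples}.

\section{Lemmas and proofs}

\subsection{The logarithmic kernel under a power map}\label{sKer}
Put
$$\ell_r(x)=\log|1-x\pw r|.$$
For $r>1$ one has $\ell_r\geqslant\ell_1$ on $[0,\infty)$, but $\ell_r<\ell_1$ on $(-1,0)$. The next lemma replaces the missing inequality.

Let $G=\R\setminus\{0\}$. We use convolution on this multiplicative group, so that $(f*m)(x)=\int f(x/a)\,dm(a)$. Call a function $D\geqslant0$ on $G$, or on $(0,\infty)$, \emph{$r$-regular} if
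$$D(ts)\leqslant\max(t,1/t)^r\,D(s)\qquad\text{for all $s$ and all }t>0.$$
Such a function is continuous. Sums and averages of the functions $D(\cdot/a)$, $a\in G$, are again $r$-regular.

\begin{lemma}\label{kernel}
For every $r>1$ there is a strictly positive $r$-regular function $D$ on $G$ with the following properties. The measure $d\tau=D(s)\,ds/|s|$ is finite, $\int|s|^{-1/2}d\tau<\infty$, and
\begin{equation}\label{id}
\ell_r(x)=\log|1-x|+\int\log|1-x/s|\,d\tau(s)\qquad\text{for all }x\in\R.
\end{equation}
\end{lemma}

\begin{proof}
For $y>0$, integration by parts gives
\begin{equation}\label{elem}
\int_0^\infty\log|1+y/t|\,\frac{dt}{(1+t)^2}=\frac{y\log|y|}{y-1}.
\end{equation}
Without the absolute values, both sides continue analytically to the upper half-plane. Taking real parts of boundary values, we see that \eqref{elem} holds for $y<0$ too.

Let $1\leqslant\rho\leqslant r$ and $y=x\pw\rho$. Then $\partial_\rho\ell_\rho(x)$ equals the right side of \eqref{elem} divided by $\rho$. In the integral substitute $t=|a|^\rho$ with $a<0$. Since $\log|1+y/t|=\ell_\rho(x/a)$, we obtain
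\begin{equation}\label{ode}
\partial_\rho\ell_\rho=\ell_\rho*m_\rho,\qquad
dm_\rho(a)=\frac{|a|^\rho}{(1+|a|^\rho)^2}\,\frac{da}{|a|}\quad\text{on }(-\infty,0).
\end{equation}
The measure $m_\rho$ is positive and has mass $1/\rho$.

To solve \eqref{ode}, let $\mathcal A$ be the commutative Banach algebra of measures on $G$ with the norm $\int|a|^{-1/2}d|m|$. It acts boundedly by convolution on $\mathcal X=L^1(\R,|x|^{-3/2}dx)$, because dilation by $a$ multiplies the norm of $\mathcal X$ by $|a|^{-1/2}$. The map $\rho\mapsto m_\rho$ is continuous into $\mathcal A$. We have $\ell_1\in\mathcal X$, and, uniformly in $\rho$,
$$|\partial_\rho\ell_\rho(x)|\leqslant C|x|^{2/3}\quad(|x|\leqslant1),\qquad
|\partial_\rho\ell_\rho(x)|\leqslant C(1+\log|x|)\quad(|x|\geqslant1).$$
So $\rho\mapsto\ell_\rho$ is continuously differentiable into $\mathcal X$. By \eqref{ode} the function
$$\rho\mapsto\ell_\rho*\exp\Big(\int_\rho^r m_u\,du\Big),$$
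with the exponential taken in $\mathcal A$, has zero derivative. Comparing $\rho=r$ with $\rho=1$ gives $\ell_r=\ell_1*\exp(m)$, where $m=\int_1^rm_u\,du$. Hence \eqref{id} holds almost everywhere with
$$\tau=\exp(m)-\delta_1=m*\sigma,\qquad\sigma=\sum_{k\geqslant0}\frac{m^{*k}}{(k+1)!}.$$
This is a positive element of $\mathcal A$. Its mass is $r-1$, since the mass of $m$ is $\log r$.

The function $u/(1+u)^2$ is $1$-regular on $(0,\infty)$. Therefore the density $D_m$ of $m$ with respect to $da/|a|$ is bounded and $r$-regular, and so is
$$D(s)=\int D_m(s/a)\,d\sigma(a).$$
As $D_m>0$ on $(-\infty,0)$ and $\sigma$ charges both half-lines, $D>0$ on $G$.

Finally, the integral in \eqref{id} equals $\int\ell_1(u)D(x/u)\,du/|u|$. By regularity and dominated convergence it is finite and continuous in $x\in G$. So \eqref{id} holds for all $x\ne0,1$, and at these two points it is obvious.
\end{proof}

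\subsection{From potentials to polynomials}\label{sAt}
We now replace a continuous measure by unit masses. Placing them at the quantiles is a standard device, see for instance \cite{To}. What we need from it is a bound on the whole line that does not depend on the total mass.

\begin{lemma}\label{atoms}
For $r>1$ and $N\geqslant0$ there are constants $K$ and $C$ with the following property. Let $d\tau=D(s)\,ds/s$ be a finite measure on $(0,\infty)$, where $D$ is $r$-regular and $\int s^{-1/2}d\tau<\infty$. Suppose that $\tau((0,b])\geqslant K$. Then there is a polynomial $Q$ with $Q(0)=1$ and
$$\log|Q(x)|\leqslant\int\log|1-x/s|\,d\tau(s)-N\log(1+|x|/b)+C,\qquad x\in\R.$$
\end{lemma}

\begin{proof}
The positive integer $K$ will be chosen at the end. Constants $A_1,A_2$ depend only on $r$, while $C$ may also depend on $K$.

Let $n(s)=\tau((0,s])$. Regularity shows that $D>0$ and
$$n(s)\geqslant D(s)\int_0^s(u/s)^r\,\frac{du}u=\frac{D(s)}r.$$
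Let $J\geqslant K$ be the largest integer smaller than the mass of $\tau$. Define $z_j$ by $n(z_j)=j$ for $K\leqslant j\leqslant J$, and write $z=z_K$. Then $z\leqslant b$. We have $D\leqslant rK$ on $(0,z]$, and hence
\begin{equation}\label{Dbound}
D(s)\leqslant rK(1+s/z)^r,\qquad s>0.
\end{equation}
Put
$$Q(x)=\prod_{K<j\leqslant J}(1-x/z_j).$$
Fix $x\ne0$ and let $h(s)=\log|1-x/s|$ and $h^-=\max(-h,0)$. If $x<0$, then $h^-=0$. If $x>0$, then for every Borel set $I$
\begin{equation}\label{local}
\int_Ih^-\,d\tau\leqslant(\tau(I)+A_1)\log(4+2D(x)).
\end{equation}
Indeed, let $\varepsilon=1/(2+D(x))$. Where $|s-x|\geqslant\varepsilon x$ we have $h^-\leqslant\log(2/\varepsilon)$. On the remaining interval $D(s)\leqslant2^rD(x)$, so this interval contributes at most $A_1D(x)\varepsilon\log(2/\varepsilon)$.

Split $[z,\infty)$ into the cells $I_j=[z_{j-1},z_j]$, $K<j\leqslant J$, each of mass $1$, and $I_{J+1}=[z_J,\infty)$, of mass at most $1$.

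If $x<0$, then $h$ is positive and decreasing. So $h(z_j)\leqslant\int_{I_j}h\,d\tau$, and therefore $\log|Q(x)|\leqslant\int_z^\infty h\,d\tau$.

If $x>0$, then $h$ decreases on $(0,x)$, while on $(x,\infty)$ it is negative and increases. Hence, for $K<j\leqslant J$,
$$h(z_j)\leqslant\int_{I_j}h\,d\tau\quad\text{if }z_j\leqslant x,\qquad
h(z_j)\leqslant\int_{I_{j+1}}h\,d\tau\quad\text{if }z_j>x.$$
For the last cell we used that $h(z_J)<0$ and $\tau(I_{J+1})\leqslant1$. These inequalities involve each cell once, except for a single cell which does not occur. We apply \eqref{local} and \eqref{Dbound} to that cell. For both signs of $x$ the result is
\begin{equation}\label{tail}
\log|Q(x)|\leqslant\int_z^\infty h\,d\tau+A_2\log(1+|x|/z)+C.
\end{equation}

It remains to use the mass $K$ on $(0,z]$. If $|x|\geqslant2z$, then on this interval $h\geqslant\log(|x|/z-1)\geqslant\log(1+|x|/z)-\log3$. If $|x|<2z$, then $\int_0^zh\,d\tau\geqslant-C$ by \eqref{local} and \eqref{Dbound}. In both cases
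$$\int_0^zh\,d\tau\geqslant K\log(1+|x|/z)-C.$$
Combine this with \eqref{tail}, take $K\geqslant N+A_2$, and recall that $z\leqslant b$.
\end{proof}

\begin{lemma}\label{transfer}
For $r>1$ and $N\geqslant0$ there is an integer $M\geqslant2$ with the following property. Let $B\geqslant1$ and let $P(y)=\prod_k(1-y/y_k)$ be a polynomial with real zeros such that
\begin{equation}\label{many}
\sum_k\min(1,B/|y_k|)\geqslant M.
\end{equation}
Then there is a polynomial $Q$ with $Q(0)=1$ and
$$|Q(x)|\leqslant C(1+|x|)^{-N}|P(x\pw r)|,\qquad x\in\R,$$
where $C$ depends only on $r$, $N$ and $B$.
\end{lemma}

\begin{proof}
Let $x_k=y_k\pw{1/r}$ and $b=B^{1/r}$. With $D$ and $\tau$ from lemma \ref{kernel},
$$\log|P(x\pw r)|=\sum_k\ell_r(x/x_k)=\sum_k\log|1-x/x_k|+\int\log|1-x/s|\,dT(s).$$
Here $T=\sum_k\tau*\delta_{x_k}$ has the $r$-regular density $\sum_kD(s/x_k)$ with respect to $ds/|s|$.

For $|s|\leqslant1$ regularity gives $D(s)\geqslant|s|^r\min(D(1),D(-1))$. So $\tau$ assigns mass at least $c\min(1,t^r)$ to each of the intervals $(0,t]$ and $[-t,0)$, where $c=c(r)>0$. By \eqref{many}, $T$ assigns mass at least $cM$ to each of $(0,b]$ and $[-b,0)$.

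Choose $M\geqslant K/c$, with $K$ from lemma \ref{atoms}. Apply that lemma to the part of $T$ on $(0,\infty)$ and to the reflection of its part on $(-\infty,0)$. If $Q_+$ and $Q_-$ are the resulting polynomials, then
$$Q(x)=Q_+(x)\,Q_-(-x)\prod_k(1-x/x_k)$$
has the required properties.
\end{proof}

\subsection{Proofs of the theorems}\label{sProofs}

\begin{proof}[Proof of theorem \ref{uniform}]
Let $\Lambda$ and $\nu=\nu_\Lambda$ be given by part I) of theorem \ref{P}.

\smallskip
I) Let $\Lambda'=\Lambda\setminus\{0\}$. We first find a $W$-finite measure $\eta$ on $\Lambda'$, charging each of its points, such that
\begin{equation}\label{rep}
Q(0)=\int Q\,d\eta\qquad\text{for every polynomial }Q.
\end{equation}
If $0\in\Lambda$, take the restriction of $-\nu/\nu(\{0\})$ to $\Lambda'$. If $0\notin\Lambda$, then $c=\int x^{-1}d\nu\ne0$, because the Cauchy transform of $\nu$ has no zeros. As $\nu$ annihilates $(Q(x)-Q(0))/x$, we can take $\eta=\nu/(cx)$.

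Put $\theta=(1+|x|)^{-N-r}|\eta|$. We claim that
\begin{equation}\label{claim}
|P(0)|\leqslant C\int|P(x\pw r)|\,d\theta(x)\qquad\text{for every polynomial }P.
\end{equation}
It is enough to consider $P(y)=\prod(1-c_ky)$. Replacing each $c_k$ by its real part does not increase $|P|$ on $\R$. So we may assume that the zeros $y_k$ of $P$ are real.

Take $M$ from lemma \ref{transfer}, with $N+r$ in place of $N$. Fix distinct points $\gamma_1,\dots,\gamma_M$ of the form $\lambda\pw r$, $\lambda\in\Lambda'$. Let $2\delta$ be the least distance between them and let $B=1+2\max|\gamma_i|$.

Suppose that \eqref{many} holds. Then the polynomial $Q$ of lemma \ref{transfer} satisfies, by \eqref{rep},
$$1\leqslant\int|Q|\,d|\eta|\leqslant C\int|P(x\pw r)|\,d\theta.$$

Suppose that \eqref{many} fails. Then fewer than $M$ zeros lie in $[-B,B]$, so some $\gamma_i$ is at distance at least $\delta$ from all of them. Each of these zeros contributes a factor of at least $\delta/B$ to $|P(\gamma_i)|$. For the other zeros $|\gamma_i/y_k|\leqslant1/2$, and
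$$\sum_{|y_k|>B}\log|1-\gamma_i/y_k|\geqslant-\sum_{|y_k|>B}\frac B{|y_k|}\geqslant-M.$$
Thus $|P(\gamma_i)|\geqslant(\delta/eB)^M$. Since $\theta$ charges the $M$ points we have fixed, \eqref{claim} holds in this case too.

By \eqref{claim} and the Hahn--Banach theorem, there is $g\in L^\infty(\theta)$ such that $P(0)=\int P(x\pw r)g\,d\theta$ for all $P$. The measure $x\pw r g\,\theta$ then annihilates all polynomials in $x\pw r$. It is not zero, because $\int g\,d\theta=1$ and $0\notin\Lambda'$. Finally,
$$\int(1+|x|)^NW\,|x|^r|g|\,d\theta\leqslant\|g\|_\infty\int W\,d|\eta|<\infty.$$

\smallskip
II) Now $\Lambda\subset[0,\infty)$, and being balanced means that $\sum(1+\lambda_n)^{-1}<\infty$. The sequence $\Gamma=\{\lambda_n^r\}$ is therefore also balanced and of zero density. Let $\{q_n\}$ be its characteristic sequence. For $a,b\geqslant0$,
$$1+a^{2r}\leqslant(1+a^2)^r,\qquad|a^r-b^r|\geqslant|a-b|^r.$$
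Comparing the terms of \eqref{pn} one by one, we get $q_n\leqslant rp_n$. Hence
$$\sum W(\lambda_n)^re^{q_n}\leqslant\sum\big(W(\lambda_n)e^{p_n}\big)^r<\infty.$$
In particular $\nu_\Gamma$ has finite moments, so it annihilates polynomials by theorem \ref{P}. Thus $\sum(-1)^ne^{q_n}\delta_{\lambda_n}$ is a $W^r$-finite measure that annihilates polynomials in $x\pw r$.
\end{proof}

\begin{proof}[Proof of theorem \ref{main}]
Replacing $\mu$ by $\mu_s$ and $r$ by $r/s$, we may assume that $s=1<r$. Apply theorem \ref{Bakan} to $\mu_r$ and return to the variable $x$. We obtain a weight $U\in L^p(\mu)$ such that polynomials in $x\pw r$ are dense in $C_U$.

I) Let $W=\max(1,(1+|x|)^{-N}U)$. This is a weight, and $(1+|x|)^NW\geqslant U$. So polynomials in $x\pw r$ are dense in $C_{(1+|x|)^NW}$. By theorem \ref{uniform}, polynomials are dense in $C_W$. Since
$$(1+|x|)^NW^p\leqslant(1+|x|)^N+U^p\in L^1(\mu),$$
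theorem \ref{Bakan} gives density in $L^p((1+|x|)^N\mu)$.

II) We may enlarge $U$ to be infinite on $(-\infty,0)$. By theorem \ref{uniform}, polynomials are dense in $C_W$ for $W=U^{1/r}$. Since $W\in L^{pr}(\mu)$, theorem \ref{Bakan} applies again.

The statement on determinacy follows from I) with $p=N=2$ and Riesz's theorem.
\end{proof}

\begin{proof}[Proof of corollary \ref{critical}]
Apply theorem \ref{main} to the distributions of $X$ and of $|X|$. For determinacy in the sense of Stieltjes, apply it to the symmetrization $Y$ of $|X|$. Indeed, $|X|^r$ is determinate in that sense exactly when $Y\pw{r/2}$ is determinate.
\end{proof}

\begin{proof}[Proof of theorem \ref{products}, part I)]
Let $\mu$ be the distribution of $X$ and let $\omega=(1+x)^{-2n}\mu$. Suppose that polynomials were dense in $L^2(\omega_n)$. By theorem \ref{main} they would be dense in $L^2((1+x)^N\omega_r)$ for all $N$. For large $N$ this measure dominates a multiple of $(1+x^2)\mu_r$, so $\mu_r$ would be determinate, contrary to the assumption.

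Hence some non-zero $g\in L^2(\omega)$ is orthogonal to $1,x^n,x^{2n},\dots$. Put $f=(1+x)^{-2n}g$. Then $(1+x)^nf\in L^2(\mu)$, and the function
$$F(t)=\int x^tf\,d\mu$$
vanishes at $t=0,n,2n,\dots$. The measure $f\mu$ is non-zero and has total mass $0$, so it is not concentrated at the origin. By uniqueness for the Mellin transform, the analytic function $F$ is not identically zero in $\operatorname{Re}t>0$.

Let $\Pi_n=X_1\cdots X_n$ and consider the square integrable variable
$$H=\prod_{j=1}^nX_j^{\,j-1}f(X_j).$$
By independence,
$$\mathbb E\,[H\,\Pi_n^t]=F(t)F(t+1)\cdots F(t+n-1).$$
The right side vanishes at every integer $t\geqslant0$, because one of $n$ consecutive integers is divisible by $n$. It does not vanish identically. Hence $\mathbb E\,[H\mid\Pi_n]$ is a non-zero square integrable function of $\Pi_n$ orthogonal to all polynomials in $\Pi_n$. By Riesz's theorem $\Pi_n$ is indeterminate.
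\end{proof}

\section{Examples and corollaries}\label{sExamples}

\subsection{Geometric progressions}\label{sGeom}
On a geometric progression the characteristic sequence is easy to estimate, which lets us test the theorems for sharpness.

\begin{lemma}\label{geom}
Let $q>1$ and let $\mu=\sum_{k\geqslant0}w_k\delta_{q^k}$, $w_k>0$, have finite moments. Put $a_k=w_kq^{p(k^2-k)/2}$, where $1\leqslant p<\infty$. If $\sum a_k<\infty$, polynomials are dense in $L^p(\mu)$. If $p>1$ and $\sum a_k^{-1/(p-1)}<\infty$, they are not.
\end{lemma}

\begin{proof}
Fix $j$ and let $n>j$. The polynomial
$$L_n(x)=\prod_{k\leqslant n,\ k\ne j}\frac{x-q^k}{q^j-q^k}$$
agrees with the indicator of the point $q^j$ at $1,q,\dots,q^n$. For $m>n$,
$$|L_n(q^m)|\leqslant C_j\prod_{k\leqslant n,\ k\ne j}q^{m-k}\leqslant C_j'\,q^{(m^2-m)/2}.$$
So if $\sum a_k<\infty$, then $L_n$ tends to that indicator in $L^p(\mu)$, and density follows.

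For $\Lambda=\{q^k\}$ formula \eqref{pos} gives $e^{p_k}\asymp q^{-(k^2-k)/2}$. By theorem \ref{P}, $\nu_\Lambda$ annihilates polynomials. The second condition of the lemma says that the density of $\nu_\Lambda$ with respect to $\mu$ belongs to $L^{p/(p-1)}(\mu)$.
\end{proof}

Take $\mu=\sum e^{-ck^2}\delta_{e^k}$. By the lemma, polynomials are dense in $L^p(\mu_r)$ if $pr<2c$, and not dense in $L^{p'}(\mu_s)$ if $p'>1$ and $p's>2c$. Whenever $p'>pr/s$, a suitable $c$ satisfies both conditions. So the exponent in part II) of theorem \ref{main} cannot be raised.

\begin{proof}[Proof of theorem \ref{products}, part II)]
Apply lemma \ref{geom} with $p=2$ to $(1+x^2)\mu$. We find that $\sum w_k\delta_{q^k}$ is determinate if $\sum w_kq^{k^2+k}<\infty$, and indeterminate if $\sum(w_kq^{k^2+k})^{-1}<\infty$.Let $X$ take the values $e^k$, $k\geqslant0$, with probabilities $w_k=\const\cdot e^{-2k^2-3k/2}$. For $X^2$ we have $q=e^2$ and $w_kq^{k^2+k}\asymp e^{k/2}$. So $X^2$ is indeterminate.

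Since $2k^2+2l^2=(k+l)^2+(k-l)^2$, the product $\Pi_2$ takes the value $e^m$ with probability
$$v_m=\sum_{k+l=m}w_kw_l\asymp e^{-m^2-3m/2}.$$
Now $q=e$ and $v_mq^{m^2+m}\asymp e^{-m/2}$. So $\Pi_2$ is determinate.
\end{proof}

\subsection{An indeterminate product with determinate powers}\label{sEx}
A power of a discrete variable has no more atoms than the variable itself. A product can have many more, and this lowers the characteristic sequence.

\begin{proof}[Proof of theorem \ref{products}, part III)]
Let $t_k=2^k$, $k\geqslant1$. Let $X$ take the values $e^{t_k}$ with probabilities
$$w_k=\const\cdot\exp(-k^{3/2}t_k).$$
All moments of $X$ are finite.

Fix $r>0$ and write $y_k=e^{rt_k}$. The polynomial $\prod_{k\leqslant n,\,k\ne j}(y-y_k)/(y_j-y_k)$ agrees with the indicator of $y_j$ at $y_1,\dots,y_n$. At $y_m$, $m>n$, its modulus is at most $C_jy_m^n$. If $\mu$ is the distribution of $X$, the squared distance between the two functions in $L^2((1+y^2)\mu_r)$ is therefore at most
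$$C_j'\sum_{m>n}\exp\big((2rm-m^{3/2})t_m\big).$$
This tends to $0$ as $n\to\infty$, so $X^r$ is determinate.

The values of $\Pi_2$ form the sequence $\Lambda=\{e^u:u\in S\}$, where $S$ consists of the sums $t_k+t_l$, $1\leqslant l\leqslant k$. These sums are distinct integers. Let $u=t_k+t_l$ with $l\leqslant k$, and let $p(u)$ be the corresponding term of the characteristic sequence. By \eqref{pos},
$$p(u)\leqslant u-\sum_{u'\in S,\ u'<u}(u-u')+C.$$
There are $(k-1)(k-2)/2$ sums $u'$ with both indices at most $k-2$, and each of them satisfies $u-u'\geqslant t_k/2$. Hence
$$p(u)\leqslant\Big(2-\frac{(k-1)(k-2)}4\Big)t_k+C.$$
In particular $\nu_\Lambda$ has finite moments, and it annihilates polynomials by theorem \ref{P}.

On the other hand, $\mathbb P(\Pi_2=e^u)\geqslant w_kw_l\geqslant c\exp(-2k^{3/2}t_k)$. Therefore
$$\sum_{u\in S}\frac{e^{2p(u)}}{\mathbb P(\Pi_2=e^u)}<\infty.$$
So $\nu_\Lambda$ has a square integrable density with respect to the distribution of $\Pi_2$, and $\Pi_2$ is indeterminate.

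For $n>2$ the distribution of $\Pi_n$ dominates $w_1^{n-2}$ times that of $e^{(n-2)t_1}\Pi_2$. Hence $\Pi_n$ is indeterminate as well.
\end{proof}

\subsection{The critical exponent itself}\label{sEnd}
Corollary \ref{critical} makes no claim at $r=r_0$, and both outcomes occur there. For an exponential variable $r_0=2$ and $X^2$ is determinate, by Carleman's and Krein's tests, see \cite{Lin}. Now let $X$ have density proportional to $\exp(-x/\log^2(e+x))$ on $(0,\infty)$. The same tests show that $X^r$ is determinate for $r<2$ and that $X^2$ is indeterminate. Thus the set of exponents $r$ for which $X\pw r$ is determinate is always empty or an interval with left endpoint $0$, and it may or may not contain its right endpoint.

\end{document}
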